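\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{The minimax rate of phase recovery in an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of $x_0\in T\subset\R^n$ from $N$ observations $y_i=\inr{a_i,x_0}^2+w_i$. For gaussian noise, and measurement vectors whose marginals have bounded densities and fourth moments, we determine the minimax rate for every compact $T$ and every noise level, zero included, up to constant factors in the error and in the sample size. The rate is a fixed point of a localized Hausdorff content.

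When $T$ is convex, no density is needed and the rate is given by local entropy numbers. It is attained under finite variance noise, by a procedure that knows neither the noise level nor $\|x_0\|$. We also remove the factor $\sqrt{\log N}$ from the bounds of Lecu\'e and Mendelson on empirical risk minimization when the noise has four moments, and show that fewer moments do not suffice. Sparse vectors and the unit ball of $\ell_p^n$ serve as examples.
\end{abstract}

\section{Introduction}
In crystallography and in diffraction imaging, a detector records the intensity of a signal and loses its phase. In the real-valued model of this situation, an unknown vector $x_0$ lies in a known set $T\subset\R^n$, and one observes $(a_i,y_i)_{i=1}^N$, where
$$
y_i=\inr{a_i,x_0}^2+w_i.
$$
The pairs $(a_i,w_i)$ are independent copies of $(a,w)$, and $w$ has mean zero and is independent of $a$. The data carries no information on the sign of $x_0$, so errors are measured by
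$$
\rho(x,z)=\|x-z\|\,\|x+z\|\qquad\mbox{or}\qquad d(x,z)=\min\{\|x-z\|,\|x+z\|\},
$$
with $\|\cdot\|$ the Euclidean norm. The following assumption is in force throughout.

\begin{Assumption}\label{ass}
For all $s,t\in\R^n$,
$$
\E\inr{a,t}^2=\|t\|^2,\qquad \E\inr{a,t}^4\le L^4\|t\|^4,\qquad \E|\inr{a,s}\inr{a,t}|\ge\kappa\|s\|\|t\|.
$$
\end{Assumption}
The last condition is the small-ball assumption of \cite{EM,LM}. The letters $c,C,C_0,\dots$ denote positive constants that depend only on $L$ and $\kappa$.

\begin{Definition}
The minimax rate $\cR_\delta(T,\sigma,N)$ is the infimum of those $r>0$ for which some procedure $\hat x$ satisfies $\sup_{x_0\in T}Pr(\rho(\hat x,x_0)>r)\le\delta$ when $w\sim{\cal N}(0,\sigma^2)$.
\end{Definition}

Following Eldar and Mendelson \cite{EM}, Lecu\'e and Mendelson \cite{LM} studied empirical risk minimization (ERM), which minimizes $\sum_i(\inr{a_i,x}^2-y_i)^2$ over $T$. Let $\ell(F)=\E\sup_{t\in F}|\inr{G,t}|$ for a standard gaussian vector $G$. Let $r_N^*(Q)$, $s_N^*(\eta)$ and $v_N^*(\zeta)$ be the infima of those $r>0$ for which $\ell(T\cap rB_2^n)/\sqrt N$ is at most $Qr$, $\eta r^2$ and $\zeta r^3$, respectively. The main result of \cite{LM}, Theorem B there, concerns a convex, centrally symmetric $T$, a subgaussian $a$ and noise with $\|w\|_{\psi_2}=\sigma$. According to the regime, it bounds $d(\hat x,x_0)$ by a multiple of
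$$
r_N^*(Q),\qquad s_N^*\Big(\frac{c\|x_0\|}{\sigma\sqrt{\log N}}\Big)\qquad\mbox{or}\qquad v_N^*\Big(\frac{c}{\sigma\sqrt{\log N}}\Big).
$$
The authors expected the logarithm to be unnecessary. Even without it, their lower bounds match only under additional hypotheses on $T$, which include the sharpness of Sudakov's inequality.

Later work has concentrated on particular sets. Sparse vectors were studied by Cai, Li and Ma \cite{CLM}. Chen and Ng \cite{CN} considered heavy-tailed noise, and Huang, Li and Needell \cite{HLN} gave rates free of logarithms for least squares over the whole space, with extensions to sparse vectors. Li, Ruan and Zhang \cite{LRZ} identified the local minimax rate in the unconstrained problem. Here we find the rate for a general $T$.

We begin with ERM. For $R>0$ set
$$
U_R=\Big\{\frac{x\pm x_0}{\|x\pm x_0\|}: x\in T,\ \rho(x,x_0)>R\Big\},
$$
and put $\bar r_k=\inf\{r>0:\ell(T\cap rB_2^n)\le r\sqrt k\}$.

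\vskip0.4cm
\noindent{\bf Theorem A.} {\it Assume that $\|\inr{a,t}\|_{\psi_2}\le L\|t\|$ for every $t\in\R^n$, and that $Pr(|w|>t)\le(\sigma/t)^4$ for every $t>0$. Let $1\le k\le cN$ and $u\ge1$. Each of the following holds for every empirical minimizer $\hat x$, with probability at least $1-e^{-k}-u^{-2}$.
\begin{description}
\item{1.} If $\ell(U_R)\le2\sqrt k$, then $\rho(\hat x,x_0)\le\max\{R,\,Cu\sigma\sqrt{k/N}\}$.
\item{2.} If $T$ is convex and centrally symmetric, then
$$
\rho(\hat x,x_0)\le C\big(\bar r_k(\|x_0\|+\bar r_k)+u\sigma\sqrt{k/N}\big).
$$
\end{description}
If also $\|w\|_{\psi_2}\le\sigma$, one may take $u=1$, and the probability is at least $1-e^{-k}$.}
\vskip0.4cm

For subgaussian noise, a suitable choice of $k$ in the second part gives
\begin{equation}\label{eq:nolog}
d(\hat x,x_0)\le C\max\Big\{r_N^*(Q),\ \min\big\{s_N^*(\|x_0\|/\sigma),\,v_N^*(1/\sigma)\big\}\Big\},
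\end{equation}
which is the bound of \cite{LM} without the logarithm. The exponent $4$ in the assumption on the noise cannot be lowered (Proposition \ref{prop:four}).

The mean width, however, is not the parameter that governs the minimax rate. Call a set $r$-separated if its distinct points are at Euclidean distance greater than $r$, and let ${\cal M}(F,r)$ be the largest cardinality of an $r$-separated subset of $F$.

\begin{Definition}
For a convex set $T$ and an integer $k\ge1$, put
$$
H(r)=\sup_{x\in T}\log{\cal M}\big(T\cap(x+4rB_2^n),r\big),\qquad r_k=r_k(T)=\inf\{r>0:H(r)\le k\}.
$$
\end{Definition}

\noindent{\bf Theorem B.} {\it Let $T$ be closed and convex, let $0<\delta\le1/16$, and assume that $k_\delta=\lceil\log(1/\delta)\rceil\le cN$.
\begin{description}
\item{1.} There is a procedure $\hat x\in T$, depending only on $T,\delta,L$ and $\kappa$, such that for every $x_0\in T$ and every noise with $\E w^2\le\sigma^2$, with probability at least $1-\delta$,
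$$
\rho(\hat x,x_0)\le C\min_{k_\delta\le k\le cN}\big\{r_k(\|x_0\|+r_k)+\sigma\sqrt{k/N}\big\}.
$$
\item{2.} Let $T$ be compact, put $R_0=\max_{x\in T}\|x\|$ and set
$$
\Psi(m)=\min\Big\{R_0\,{\rm diam}(T),\ \min_{k_\delta\le k\le m}\big(R_0r_k+\sigma\sqrt{k/N}\big)\Big\}.
$$
Then for every $\sigma\ge0$,
$$
c\,\Psi(8N)\le\cR_\delta(T,\sigma,N)\le C\,\Psi(cN).
$$
The lower bound persists if $x_0$ is restricted to $\|x_0\|\ge R_0/2$ and the error is measured by $R_0\,d(\hat x,x_0)$.
\end{description}}
\vskip0.3cm

Applied to $T\cap R_0B_2^n$, the second part describes the dependence of the rate on the size of the signal. For symmetric $T$, Sudakov's inequality gives $r_{Ck}\le\bar r_k$. Thus, up to constants, Theorem B contains the rate \eqref{eq:nolog}, and it requires neither symmetry nor subgaussian tails. When the reverse estimate $\bar r_{Ck}\le Cr_k$ holds, Theorems A and B show that ERM is a minimax procedure, as was predicted in \cite{LM}. In general it is not: in $B_p^n$, an empirical minimizer may have an error of order one while the minimax rate is polynomially small in $N$.

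The use of local entropy goes back to Le Cam and Birg\'e \cite{Bir}. The closest predecessor of Theorem B is due to Mendelson \cite{Men}, who treated regression in convex subgaussian classes. His upper bound has a small additional term involving the mean width, and he gives a noiseless lower bound for symmetric classes. That result does not apply here, because the class $\{\inr{\cdot,x}^2:x\in T\}$ is neither convex nor subgaussian. Related characterizations appear in \cite{Ney,PN,LN}. Our procedure combines successive localization, as in \cite{Ney}, with median-of-means tournaments \cite{LuM} and Lepski's method \cite{Lep}.

Without convexity, entropy at a single scale no longer determines the rate at low noise. A countable set, for instance, may have arbitrarily large entropy, yet one noiseless gaussian measurement identifies its elements up to sign. One has to allow covers by balls of unequal radii. For $x\in T$, let $B(x,s)=\{z\in T:\rho(x,z)<s\}$, and let $\bar B(x,s)$ be the corresponding closed ball.

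\begin{Definition}
Given $m>0$ and $\sigma\ge0$, put $g(s)=(\sigma^2+s^2)^m$. For $F\subset T$ set
$$
\cH_r(F)=\inf\Big\{\sum_ig(s_i):\ F\subset\bigcup_iB(x_i,s_i),\ x_i\in T,\ 0<s_i\le r\Big\},
$$
the infimum being over finite covers. Call $r>0$ admissible if $\cH_r(\bar B(x,t))\le g(t)$ for every $x\in T$ and $t\ge2r$. Let $\rho_m^*(T,\sigma)$ be the infimum of the admissible $r$.
\end{Definition}

At scales far below $\sigma$, admissibility is essentially the classical requirement that a ball of radius $t$ has entropy at most $mt^2/\sigma^2$. For $\sigma=0$, it bounds the $2m$-dimensional Hausdorff content of such a ball by $t^{2m}$.

\vskip0.4cm
\noindent{\bf Theorem C.} {\it Assume that $\inr{a,t}$ has a density bounded by $L$ for every $t\in S^{n-1}$. Then for every compact $T\subset\R^n$, every $\sigma\ge0$ and every $N\ge1$,
$$
\tfrac16\,\rho^*_{CN}(T,\sigma)\le\cR_{1/10}(T,\sigma,N)\le C\rho^*_{cN}(T,\sigma).
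$$}

Theorem C applies to gaussian and, more generally, to isotropic log-concave measurements. Since $T$ is arbitrary, it includes the shells $T\cap R_0S^{n-1}$ considered in \cite{LM}. Some assumption beyond Assumption \ref{ass} is necessary. Indeed, $\rho_m^*(T,0)=0$ for $T=\{e_1,\dots,e_n\}$, but if the coordinates of $a$ are independent and equal $0,\pm\sqrt2$ with probabilities $\frac12,\frac14,\frac14$, each noiseless observation carries one bit.

Fractal dimensions are known to govern exact recovery from noiseless linear measurements; see \cite{WV,BGS}. For noisy linear measurements and a given prior, \cite{JKDP} bounds the sample complexity from both sides by approximate covering numbers. We are not aware of an earlier two-sided estimate that holds for all sets and all noise levels.

In Theorems B and C, the two sides are evaluated at different multiples of $N$. The rate may fall from order one to zero when $N$ is multiplied by a constant, as it does for $T=B_2^n$ and $\sigma=0$, and our results locate such a jump only up to a constant factor. No claim of computational efficiency is made.

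\section{Preliminaries}
Write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Put $f_x=\inr{\cdot,x}^2$.

The nonzero eigenvalues of $xx^\top-zz^\top$ are among $\frac12(\|x\|^2-\|z\|^2\pm\rho(x,z))$. Hence $\rho(x,z)$ is the nuclear norm of this matrix and, like $d$, satisfies the triangle inequality. Moreover, with $d=d(x,z)$,
\begin{equation}\label{eq:dist}
d\max\{\|x\|,d\}\le\rho(x,z)\le d(2\|x\|+d).
\end{equation}
In particular, if $\Phi(s)=s(\|x_0\|+s)$, then
\begin{equation}\label{eq:Phi}
\tfrac12\Phi(d(x,x_0))\le\rho(x,x_0)\le2\Phi(d(x,x_0)).
\end{equation}
By Assumption \ref{ass},
\begin{equation}\label{eq:mom}
\kappa\rho(x,z)\le\|f_x-f_z\|_{L_1}\le\|f_x-f_z\|_{L_2}\le L^2\rho(x,z).
\end{equation}
Under gaussian noise, the Kullback--Leibler divergence between the samples generated by $x$ and by $z$ is therefore at most $NL^4\rho^2(x,z)/2\sigma^2$.

We use Fano's inequality in the following form. Suppose that $X$ is drawn from a prior, and that each possible answer is correct for a set of values of $X$ of mass at most $\alpha$. Then a procedure based on $Y$ is correct with probability at most $(I(X;Y)+\log2)/\log(1/\alpha)$, where $I$ is the mutual information.

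\subsection{Quadratic processes}
Let ${\cal F}$ be a class of functions, let $\Delta=\sup_{f\in{\cal F}}\|f\|_{\psi_2}$ and let $\gamma=\gamma_2({\cal F},\psi_2)$ be Talagrand's functional. By \cite[Theorem 5.5]{Dir}, for $p\ge1$,
\begin{equation}\label{eq:Dir}
\Big\|\sup_{f\in{\cal F}}\Big|\sum_{i=1}^M(f^2(a_i)-\E f^2)\Big|\Big\|_{L_p}\lesssim\gamma^2+\sqrt M\Delta\gamma+\Delta^2(\sqrt{Mp}+p).
\end{equation}

\begin{Lemma}\label{lem:prod}
Let $a$ be as in Theorem A, let $k\ge1$, and let $U\subset S^{n-1}$ satisfy $\ell(U)\le2\sqrt k$. Put $h_{v,v'}=\inr{\cdot,v}\inr{\cdot,v'}$. Then for every $M$,
$$
\Big\|\sup_{v,v'\in U}\Big|\sum_{i=1}^M(h_{v,v'}(a_i)-\E h_{v,v'})\Big|\Big\|_{L_k}\lesssim\sqrt{Mk}+k,
$$
and the same is true for $|h_{v,v'}|$.
\end{Lemma}
\proof
Use $4st=(s+t)^2-(s-t)^2$, and apply \eqref{eq:Dir} to the classes $\{\inr{\cdot,v}\pm\inr{\cdot,v'}\}$ and $\{|\inr{\cdot,v}|\pm|\inr{\cdot,v'}|\}$. Each has $\Delta\le2L$ and is a $2L$-Lipschitz image of $U\times U\subset\R^{2n}$. By the majorizing measures theorem \cite{Tal}, $\gamma\lesssim\ell(U)$.
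\endproof

\subsection{Local entropy of convex sets}
Contracting $T$ towards one of its points shows that $H$ is non-increasing. Also, $H(r_k)\le k$ if $0<r_k<\infty$, because a finite $r$-separated set remains separated when $r$ is slightly increased.

\begin{Lemma}\label{lem:conv}
Let $T$ be closed and convex, with $r_k<\infty$.
\begin{description}
\item{1.} If $s>0$ and $s\ge r_k$, an $s$-separated subset of $T$ has at most $e^{jk}$ points in $x+4^jsB_2^n$, for every $x\in T$ and $j\ge1$.
\item{2.} There is an affine subspace $E$ with $\dim E\le k$ and $T\subset E+4(k+2)r_kB_2^n$.
\end{description}
\end{Lemma}
\proof
The first part follows by induction on $j$, since $T\cap(x+4^jsB_2^n)$ is covered by at most $e^k$ balls of radius $4^{j-1}s$ centred in $T$.

The second is the maximal volume argument from the theory of widths (see, e.g., \cite{KNU}). Assume that $T$ is compact and $\dim T>k$. Take a $(k+1)$-dimensional simplex of maximal volume in $T$, with heights $\eta_0\le\dots\le\eta_{k+1}$. Let $E$ be the affine hull of the facet that corresponds to $\eta_0$. By maximality, $T\subset E+\eta_0B_2^n$. The inradius of the simplex is $(\sum_j1/\eta_j)^{-1}\ge\eta_0/(k+2)$. A $(k+1)$-dimensional ball of radius $4r$ contains an $r$-separated set of cardinality at least $4^{k+1}>e^k$, and therefore $\eta_0/(k+2)\le4r_k$. If $T$ is unbounded, apply this to $T\cap RB_2^n$ and pass to a convergent subsequence of subspaces as $R\to\infty$.
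\endproof

\subsection{Frostman measures}
The next lemma is a version of Frostman's lemma. The proof is the weighted covering argument of Federer and Howroyd (see \cite[Chapter 8]{Mat}).

\begin{Lemma}\label{lem:frost}
Let $F\subset T$ be compact and let $t>0$. If $\cH_r(F)>g(t)$, there is a probability measure $\mu$ on $F$ for which
\begin{equation}\label{eq:frost}
\mu(B(x,s))\le g(3s)/g(t)\qquad\mbox{for all } x\in T,\ 0<s\le r/3.
\end{equation}
\end{Lemma}
\proof
The balls are relatively open, so each constraint is weakly closed. By compactness, it suffices to satisfy the constraints for finitely many balls $B_i=B(x_i,s_i)$. If this is impossible, linear programming duality gives $c_i\ge0$ with $\sum c_i1_{B_i}\ge1$ on $F$ and $\sum c_ig(3s_i)<g(t)$. Increasing the $c_i$ slightly, we may assume that $c_i=n_i/q$ with integers $n_i,q$.

The family that contains $n_i$ copies of $B_i$ covers $F$ at least $q$ times. Selecting balls greedily by radius, extract a disjoint subfamily whose threefold dilates cover $F$. The remaining balls cover $F$ at least $q-1$ times, so the extraction can be performed $q$ times. One of the $q$ subfamilies satisfies $\sum g(3s_i)<g(t)$, which contradicts $\cH_r(F)>g(t)$.
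\endproof

\section{Proof of Theorem A}
The logarithm in \cite{LM} comes from $\max_i|w_i|$. To avoid it, we truncate the noise at
$$
\tau=\sigma\sqrt{N/k}
$$
and absorb the remainder in the quadratic term of the excess loss. Let $w'=\max\{-\tau,\min\{w,\tau\}\}$, $w''=w-w'$ and $p_t=Pr(|w|>t)$. If $\sigma=0$, all the noise terms below vanish.

Suppose that $\rho=\rho(\hat x,x_0)>R$. Then $\phi_i=f_{\hat x}(a_i)-f_{x_0}(a_i)=\rho\,h_{v,v'}(a_i)$ for some $v,v'\in U_R$. Minimality gives $\sum\phi_i^2\le2\sum w_i\phi_i$. Since $2w_i''\phi_i\le\phi_i^2/2+2(w_i'')^2$,
\begin{equation}\label{eq:basic}
\frac12\sum_{i=1}^N\phi_i^2\le2\rho S+2\sum_{i=1}^N(w_i'')^2,\qquad S=\sup_{v,v'\in U_R}\Big|\sum_{i=1}^Nw_i'h_{v,v'}(a_i)\Big|.
\end{equation}

By Lemma \ref{lem:prod} and Markov's inequality, and since $k\le cN$, with probability at least $1-e^{-3k}$ one has $N^{-1}\sum|h_{v,v'}(a_i)|\ge\kappa/2$ for all $v,v'\in U_R$. On that event, $\sum\phi_i^2\ge N\kappa^2\rho^2/4$.

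To bound $S$, note that $|\E h_{v,v'}|\le1$, so
$$
S\le\Big|\sum_iw_i'\Big|+\sup_{v,v'}\Big|\sum_iw_i'(h_{v,v'}(a_i)-\E h_{v,v'})\Big|.
$$
We have $\E(w')^2\le2\sigma^2$ and $|\E w'|=|\E w''|\le\int_\tau^\infty p_t\,dt\le\sigma\sqrt{k/N}$. By Bernstein's inequality, the first term has $L_k$ norm $\lesssim\sigma\sqrt{Nk}+k\tau$.

For the second term, write $w_i'=\int_0^\tau(1_{\{w_i>t\}}-1_{\{w_i<-t\}})\,dt$. The binomial variable $M_t=|\{i:|w_i|>t\}|$ satisfies $\|M_t\|_{L_k}\lesssim Np_t+k$. Apply Minkowski's inequality, and then Lemma \ref{lem:prod} conditionally on the noise. The $L_k$ norm of the second term is at most
$$
C\int_0^\tau\big(\sqrt{k\|M_t\|_{L_k}}+k\big)\,dt\lesssim\sqrt{Nk}\int_0^\infty\sqrt{p_t}\,dt+k\tau\lesssim\sigma\sqrt{Nk}.
$$
Hence $S\lesssim\sigma\sqrt{Nk}$ with probability at least $1-e^{-3k}$.

Finally, $\E(w'')^2=\int_\tau^\infty2(t-\tau)p_t\,dt\le\sigma^4/\tau^2=\sigma^2k/N$. Thus $\sum(w_i'')^2\le u^2\sigma^2k$ with probability at least $1-u^{-2}$. If $\|w\|_{\psi_2}\le\sigma$, then $(w'')^2\le w^2-\tau^2$ on $\{|w|>\tau\}$ gives
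$$
\E\exp((w'')^2/\sigma^2)\le1+2e^{-N/k}\le1+k/N,
$$
and $\sum(w_i'')^2\le4\sigma^2k$ with probability at least $1-e^{-3k}$. In either case \eqref{eq:basic} yields $N\rho^2\lesssim\rho\sigma\sqrt{Nk}+u^2\sigma^2k$, proving the first part.

For the second part, let $r>\bar r_k$ and $R=2\Phi(r)$. By \eqref{eq:Phi}, $\rho(x,x_0)>R$ implies that $\|x\pm x_0\|>r$. As $(x\pm x_0)/2\in T$, it follows that $U_R\subset(2/r)(T\cap rB_2^n)$ and $\ell(U_R)\le2\sqrt k$. Apply the first part and let $r\downarrow\bar r_k$.
\endproof

To deduce \eqref{eq:nolog}, let $r$ exceed the maximum that appears there, and set
$$
k=N\min\big\{Q^2,\ r^2\max\{\|x_0\|,r\}^2/\sigma^2\big\},\qquad Q^2=c/2.
$$
Then $\ell(T\cap rB_2^n)\le r\sqrt k$ and $\sigma\sqrt{k/N}\le\Phi(r)$, so \eqref{eq:Phi} gives $d(\hat x,x_0)\lesssim r$. If $k<1$, either $T\subset rB_2^n$ and there is nothing to prove, or $k\ge2/\pi$ and $k$ may be replaced by $1$.

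\section{Proof of Theorem B: the upper bound}
We first construct a procedure $\tilde x_k$ for each integer $k\le cN$, and then select among these procedures.

Split the sample into $M=C_0k$ blocks $I_1,\dots,I_M$ of cardinality $b=\lfloor N/M\rfloor$, discarding what remains. The integer $C_0$ is chosen below, and $c$ is then taken small enough to ensure that $b\ge96L^4/\kappa^2$. Put
$$
Q_j(z,x)=\frac1b\sum_{i\in I_j}\big((f_z(a_i)-y_i)^2-(f_x(a_i)-y_i)^2\big),
$$
and say that $x$ {\it beats} $z$ if $Q_j(z,x)>0$ for more than $M/2$ blocks. Define $t_k\ge0$ by $\Phi(t_k)=\sigma\sqrt{2C_0k/N}$, so that $\Phi(t_k)\ge\sigma/\sqrt b$. Let $K=1000L^4/\kappa^2$.

\begin{Lemma}\label{lem:match}
Let $s\ge t_k$ and $d(x,x_0)\le s$.
\begin{description}
\item{1.} If $d(x,z)>Ks$, then $x$ beats $z$ with probability at least $1-e^{-M/4}$.
\item{2.} If $E$ is an affine subspace with $\dim E\le k$ and $C_0$ is large enough, then with probability at least $1-e^{-M/32}$, $x$ beats every $z\in E$ for which $d(x,z)>Ks$.
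\end{description}
\end{Lemma}
\proof
Let $\rho=\rho(x,z)$, $\phi=f_z-f_x$ and $e=f_{x_0}-f_x$. The summands of $Q_j$ are $\phi^2-2\phi e-2\phi w$. By \eqref{eq:Phi}, \eqref{eq:mom} and the inequalities of Chebyshev and Markov, each of the following holds with probability at least $23/24$, the sums being over $I_j$:
$$
\frac1b\sum|\phi|\ge\frac{\kappa\rho}2,\qquad\frac1b\sum|\phi e|\le48L^4\rho\,\Phi(s),\qquad\Big|\frac1b\sum\phi w\Big|\le5L^2\rho\,\Phi(s).
$$
When all three hold, $Q_j\ge\rho(\kappa^2\rho/4-106L^4\Phi(s))$. This is positive, since \eqref{eq:dist} gives $\rho>K\Phi(s)/2$. Thus $Pr(Q_j(z,x)\le0)\le1/8$, and the first part follows from Hoeffding's inequality.

For the second part, view each block as a single observation, and consider the events $\{Q_j(z,x)\le0\}$ indexed by $z\in E$. Each $Q_j$ is a polynomial of degree at most $4$ in at most $k$ parameters. By Warren's theorem \cite{War}, $p\ge k$ such polynomials have at most $(Cp/k)^k$ sign patterns, so the class has VC dimension at most $Ck$. The expected uniform deviation of the frequencies from the probabilities is therefore at most $C\sqrt{k/M}\le1/8$ (see \cite[Section 8.3]{Ver}). By the bounded differences inequality, the deviation is at most $1/4$ with probability at least $1-e^{-M/32}$. On that event, $Q_j(z,x)\le0$ for at most $3M/8$ blocks, for every $z$ in question.
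\endproof

Let $F$ be a nonempty finite set or an affine subspace. For $x\in F$ put
$$
\Delta_F(x)=\sup\{d(x,z):z\in F,\ x\mbox{ does not beat }z\}.
$$
Two points cannot beat each other, so $d(x,z)\le\max\{\Delta_F(x),\Delta_F(z)\}$. Taking a limit point of a minimizing sequence for $\Delta_F$, or any point if $\Delta_F\equiv\infty$, we find $W(F)\in F$ for which
\begin{equation}\label{eq:winner}
d(W(F),x)\le\Delta_F(x)\qquad\mbox{for every }x\in F.
\end{equation}
This condition is semialgebraic, so $W(F)$ may be chosen measurably.

\begin{Theorem}\label{thm:k}
There is a procedure $\tilde x_k$, which does not depend on $\sigma$, such that with probability at least $1-e^{-2k}$,
$$
d(\tilde x_k,x_0)\le K_1\max\{r_k,t_k\},\qquad K_1=6K+8.
$$
\end{Theorem}
\proof
We may assume that $r_k<\infty$. The subspace of Lemma \ref{lem:conv} deals with all the large scales at once, and leaves only $J=\lceil\log_2(4k+8)\rceil$ scales to be treated by nets. Put $s_j=2^{J-j}r_k$ for $0\le j\le J$.

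Let $E$ be that subspace and set $z_0=W(E)$. The projection of $x_0$ on $E$ is within $s_0$ of $x_0$. By Lemma \ref{lem:match} and \eqref{eq:winner}, with probability at least $1-e^{-M/32}$,
\begin{equation}\label{eq:stage0}
d(z_0,x_0)\le(K+1)\max\{s_0,t_k\}.
\end{equation}
If $r_k=0$, set $\tilde x_k=z_0$. Otherwise, for $1\le j\le J$, fix a maximal $s_j$-separated set $V_j\subset T$ and define
$$
F_j=\{v\in V_j:d(v,z_{j-1})\le(2K+3)s_j\},\qquad z_j=W(F_j),
$$
with $z_j=z_{j-1}$ if $F_j$ is empty. Set $\tilde x_k=z_J$.

Fix $x^j\in V_j$ with $\|x^j-x_0\|\le s_j$. By Lemma \ref{lem:conv}, the deterministic set $\{v\in V_j:d(v,x_0)\le(4K+5)s_j\}$ has at most $e^{C_1k}$ elements, where $C_1$ depends only on $K$. Suppose that \eqref{eq:stage0} holds and that, for each $j\ge1$ with $s_j\ge t_k$, the point $x^j$ beats every element $v$ of this set with $d(v,x^j)>Ks_j$. This fails with probability at most
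$$
e^{-M/32}+Je^{C_1k-M/4}\le e^{-2k},
$$
provided that $C_0$ is large enough.

We claim that $d(z_j,x_0)\le(K+1)s_j$ whenever $s_j\ge t_k$. For $j=0$ this is \eqref{eq:stage0}. If it is true for $j-1$, then $x^j\in F_j$, and every $v\in F_j$ satisfies $d(v,x_0)\le(4K+5)s_j$. Hence $\Delta_{F_j}(x^j)\le Ks_j$, and the claim follows from \eqref{eq:winner}.

Let $j_*$ be the last index with $s_j\ge t_k$, or $0$ if there is none. Then $s_{j_*}\le2\max\{r_k,t_k\}$ and $d(z_{j_*},x_0)\le(K+1)\max\{s_{j_*},t_k\}$. The subsequent steps move the point by at most $(2K+3)s_{j_*}$ in total.
\endproof

It remains to select $k$. Let $k_1=\lfloor cN\rfloor$, put $D_{k_\delta-1}=T$, and set
$$
D_k=\{x\in D_{k-1}:d(x,\tilde x_k)\le K_1r_k\},\qquad k\ge k_\delta.
$$
Let $\hat k$ be the largest $k\le k_1-1$ for which $D_k$ is nonempty. Define $\hat x$ to be a point of $D_{\hat k}$ that is nearest to $\tilde x_{\hat k+1}$ with respect to $d$.

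With probability at least $1-\sum_{k\ge k_\delta}e^{-2k}\ge1-\delta$, the bound of Theorem \ref{thm:k} holds for all $k_\delta\le k\le k_1$. Let $k_*$ be the first $k$ in this range with $t_k>r_k$, or $k_1$ if there is none. Then $x_0\in D_{k_*-1}$, and so $\hat k\ge k_*-1$.

For $k<k_*$, both $\hat x$ and $x_0$ belong to $D_k$, which gives $d(\hat x,x_0)\le2K_1r_k$. Also,
$$
d(\hat x,x_0)\le2K_1\max\{r_{k_*},t_{k_*}\}.
$$
This follows from the choice of the nearest point if $\hat k=k_*-1$, and from $\hat x\in D_{k_*}$ otherwise. Since $t_k$ is non-decreasing, $\max\{r_{k_*},t_{k_*}\}\le\max\{r_k,t_k\}$ for $k_*\le k\le k_1$. Therefore
$$
d(\hat x,x_0)\le2K_1\min_{k_\delta\le k\le k_1}\max\{r_k,t_k\},
$$
and the first part of Theorem B follows from \eqref{eq:Phi}. For compact $T$ one has $r_k\le{\rm diam}(T)\le2R_0$ and $\rho(\hat x,x_0)\le2R_0\,{\rm diam}(T)$, which gives the upper bound in the second part.
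\endproof

\section{Proof of Theorem C: the upper bound}
The procedure is least squares over the centres of an almost optimal cover of $T$, with a reward for large radii. We need one consequence of the density assumption.

\begin{Lemma}\label{lem:laplace}
There is $\gamma=\gamma(L)>0$ such that for all $x,z$ and $v>0$,
$$
\E\exp\big(-(f_x(a)-f_z(a))^2/8v\big)\le\big(1+\rho^2(x,z)/v\big)^{-\gamma}.
$$
\end{Lemma}
\proof
Let $\xi=|f_x(a)-f_z(a)|/\rho(x,z)$ and $u=\rho^2(x,z)/v$. The variable $\xi$ is the modulus of a product of two normalized marginals, so $Pr(\xi\le\eps)\le4L\sqrt\eps$. Integrating, $\E e^{-u\xi^2/8}\le7Lu^{-1/4}$, which is at most $(1+u)^{-1/8}$ for $u\ge u_0(L)$. For $u\le u_0$, use $Pr(\xi\ge(8L)^{-2})\ge1/2$ to obtain $\E e^{-u\xi^2/8}\le e^{-\gamma u}\le(1+u)^{-\gamma}$.
\endproof

Let $m=cN$ and let $r$ be admissible. Choose a finite cover of $T$ by balls $B(x_i,s_i)$ with $s_i\le r$ and $\sum g(s_i)\le\cH_r(T)+g(r)$. Put $t_i=\rho(x_i,x_0)$.

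This cover is also almost optimal near $x_0$. Indeed, if $t\ge r$, the balls with $t_i\le t$ lie in $\bar B(x_0,2t)$ and may be replaced by any cover of that set. Consequently,
\begin{equation}\label{eq:local}
\sum_{\{i:\,t_i\le t\}}g(s_i)\le\cH_r(\bar B(x_0,2t))+g(r)\le2g(2t).
\end{equation}

Let $\lambda=80L^4$ and set $\hat x=x_{\hat\imath}$, where $\hat\imath$ minimizes
$$
\sum_{j=1}^N(y_j-f_{x_i}(a_j))^2-\lambda Ns_i^2.
$$
Equivalently, $\hat\imath$ minimizes $Z_i-\lambda Ns_i^2$, where $Z_i=\|\phi^i\|^2+2\sum_j\phi_j^iw_j$ and $\phi_j^i=f_{x_0}(a_j)-f_{x_i}(a_j)$.

Fix $i_0$ with $x_0\in B(x_{i_0},s_{i_0})$. For a standard gaussian variable $\chi$,
$$
Z_{i_0}=\|\phi^{i_0}\|^2+2\sigma\|\phi^{i_0}\|\chi\le2\|\phi^{i_0}\|^2+\sigma^2\chi^2.
$$
By \eqref{eq:mom} and Markov's inequality, $Z_{i_0}-\lambda Ns_{i_0}^2\le40\sigma^2$ with probability at least $19/20$. On that event, $\hat\imath$ is one of the indices for which
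$$
{\cal A}_i=\{Z_i\le\lambda Ns_i^2+40\sigma^2\}
$$
occurs.

Put $v_i=\sigma^2+s_i^2$. Integrating over the noise gives $\E e^{-Z_i/4v_i}\le\E e^{-\|\phi^i\|^2/8v_i}$. By Lemma \ref{lem:laplace},
$$
Pr({\cal A}_i)\le\exp\big(10+\lambda Ns_i^2/4v_i\big)\,(1+t_i^2/v_i)^{-\gamma N}.
$$
Choose $K_2\ge2$ with $\gamma\log(1+K_2^2)\ge\lambda/2$. If $t_i\ge K_2r$, concavity gives $\log(1+t_i^2/v_i)\ge(s_i^2/v_i)\log(1+K_2^2)$, and hence
$$
Pr({\cal A}_i)\le e^{10}(1+t_i^2/v_i)^{-\gamma N/2}.
$$
For every $t$ one has $g(4t)/g(s_i)\le(1+t^2/v_i)^{16m}$. Thus, if $m\le\gamma N/64$ and $t\ge K_2r$, then \eqref{eq:local} implies that
$$
\sum_{\{i:\,t<t_i\le2t\}}Pr({\cal A}_i)\le2e^{10}\Big(1+\frac{t^2}{\sigma^2+r^2}\Big)^{-\gamma N/4}.
$$
Let $t_*=K_3\max\{r,\sigma/\sqrt N\}$ with $K_3\ge K_2$, so that $\sigma^2+r^2\le2Nt_*^2/K_3^2$. For $t=2^lt_*$, Bernoulli's inequality bounds the right-hand side by $2e^{10}(1+4^lK_3^2/2)^{-\gamma/4}$. The sum over $l\ge0$ is at most $1/20$ when $K_3=K_3(L)$ is large. Therefore $\rho(\hat x,x_0)\le t_*$ with probability at least $9/10$.

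If $r\ge\sigma/\sqrt N$, the proof is complete. Otherwise $t_*=K_3\sigma/\sqrt N\ge2r$, and if $cK_3^2<\log2$, then
$$
\cH_r(\bar B(x_0,t_*))\le g(t_*)\le\sigma^{2m}e^{cK_3^2}<2\sigma^{2m}.
$$
Every ball in a cover contributes at least $\sigma^{2m}$. Hence $\bar B(x_0,t_*)$ is covered by a single ball of radius at most $r$, and $\rho(\hat x,x_0)\le2r$ on the same event.
\endproof

\section{Minimax lower bounds}
Without noise, a prior supported on a finite separated set is of no use, since a single gaussian measurement identifies its atoms. The priors below have structure at every scale, and the fine structure takes over the role of the noise.

\subsection{Convex sets}
The following estimate is a form of the relation between projection entropy and dimension for self-similar measures \cite{FH}.

\begin{Lemma}\label{lem:self}
Let $V_0,V_1,\dots$ be independent and uniformly distributed in a finite subset of $\R^n$. For $0<\theta<1$, put $X=(1-\theta)\sum_{j\ge0}\theta^jV_j$. Then for every linear map $A:\R^n\to\R^N$,
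$$
I(V_0;AX)\le N\log(1/\theta).
$$
\end{Lemma}
\proof
Let $G$ be an independent standard gaussian vector in $\R^N$, and let ${\sf h}(s)$ be the differential entropy of $AX+sG$. It is finite and non-decreasing for $s>0$. We have $X=(1-\theta)V_0+\theta X'$, where $X'$ is a copy of $X$ that is independent of $V_0$. Hence
$$
I(V_0;AX+sG)={\sf h}(s)-\big({\sf h}(s/\theta)+N\log\theta\big)\le N\log(1/\theta).
$$
Let $s\to0$ and use the lower semicontinuity of mutual information.
\endproof

\noindent{\bf Proof of the lower bound in Theorem B.}
Choose $x_*\in T$ with $\|x_*\|=R_0>0$ and set $T'=\frac34x_*+\frac14T\subset T$. If $x,z\in T'$, then $\|x\|\ge R_0/2$ and $d(x,z)=\|x-z\|$. By \eqref{eq:dist}, it suffices to bound $d(\hat x,x_0)$ from below for $x_0\in T'$. Note that $r_k(T')=r_k/4$, and put $u_k=(\sigma/R_0)\sqrt{k/N}$. We claim that for every procedure, each of the following errors is exceeded with probability greater than $\delta$ for some $x_0\in T'$:
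$$
{\rm(a)}\ \ c\,r_{8N};\qquad{\rm(b)}\ \ c\min\{r_k,u_k\},\ \ k\ge3;\qquad{\rm(c)}\ \ c\min\{{\rm diam}(T),u_{k_\delta}\}.
$$
Here we disregard any of these quantities that vanishes.

For (a), let $r<r_{8N}(T')$. Take an $r$-separated set $V\subset T'\cap(x+4rB_2^n)$ with $\log|V|>8N$, and let $X$ be as in Lemma \ref{lem:self} with $\theta=1/18$. By convexity, $X\in T'$. Two values of $X$ with different $V_0$ are at distance greater than $(1-\theta)r-8\theta r=r/2$. Thus a procedure with $d(\hat x,X)\le r/4$ identifies $V_0$. Given $(a_i)_{i=1}^N$, the data is a function of $(\inr{a_i,X})_{i=1}^N$ and of independent noise. By Lemma \ref{lem:self} and Fano's inequality, the probability of success is at most $(N\log18+\log2)/8N<1/2$.

For (b), let $r<\min\{r_k(T'),cu_k\}$ and take $V$ as above with $\log|V|>k$. Under the uniform prior on $V$, the mutual information is at most $NL^4(8R_0r)^2/2\sigma^2\le k/4$. By Fano's inequality, $d(\hat x,X)\le r/2$ with probability less than $1/2$.

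For (c), take two points of $T'$ at distance $r=\min\{{\rm diam}(T'),cu_{k_\delta}\}$. The divergence $D$ between the two samples is less than $\log(1/4\delta)$. By the Bretagnolle--Huber inequality, every test errs at one of the points with probability at least $e^{-D}/4>\delta$.

If $r_{8N}\ge u_{8N}$, the theorem follows from (a). Otherwise, let $k\ge k_\delta$ be the first index with $r_k<u_k$. Then $k\le8N$ and $R_0r_k+\sigma\sqrt{k/N}\le2R_0u_k$. If $k=k_\delta$, apply (c). If $k>k_\delta\ge3$, apply (b) to $k-1$, and use $r_{k-1}\ge u_{k-1}\ge u_k/\sqrt2$.
\endproof

\subsection{Arbitrary sets}
\noindent{\bf Proof of the lower bound in Theorem C.}
Let $m=CN$ and suppose that $r$ is not admissible. There are $x_*\in T$ and $t\ge2r$ for which $F=\bar B(x_*,t)$ satisfies $\cH_r(F)>g(t)$. Let $X$ be distributed according to the measure $\mu$ of Lemma \ref{lem:frost}.

Say that a procedure succeeds if $\rho(\hat x,x_0)<r/6$. We show that none succeeds with probability at least $9/10$ at every $x_0\in F$. Observe that for every $z\in\R^n$,
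\begin{equation}\label{eq:smallmass}
\mu\{x:\rho(z,x)<r/6\}\le g(r)/g(t),
\end{equation}
because this set lies in the ball of radius $r/3$ around any of its points.

\vskip0.3cm
\noindent{\bf High noise: $\sigma\ge r$.} Put $u=t^2/\sigma^2$. Since $\cH_r(F)>g(r)$, some $z\in F$ satisfies $\rho(z,x_*)\ge r$. If $NL^4u\le1$, Pinsker's inequality shows that the samples generated by $z$ and by $x_*$ are at total variation distance at most $1/2$. No procedure can then succeed with probability $9/10$ at both points.

If $NL^4u>1$, then $N\log(1+u)\ge\log(1+L^{-4})$. By \eqref{eq:mom} and the capacity bound for the gaussian channel, the mutual information between $X$ and the data is at most $\frac N2\log(1+L^4u)\le\frac12L^4N\log(1+u)$. On the other hand,
$$
g(t)/g(r)\ge(1+3u/8)^m\ge(1+u)^{3m/8}.
$$
By \eqref{eq:smallmass} and Fano's inequality, the probability of success is at most $1/2$ when $C$ is large.

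\vskip0.3cm
\noindent{\bf Low noise: $0<\sigma<r$.} The argument here is modelled on the energy method for slicing measures \cite[Chapter 10]{Mat}. Let $\varphi_s$ be the density of ${\cal N}(0,s^2)$ and put
$$
p_x=\prod_{j=1}^N\varphi_\sigma(y_j-f_x(a_j)),\qquad p=\int p_x\,d\mu(x),\qquad\Pi=\frac1p\int_{B(X,r/3)}p_x\,d\mu(x).
$$
Thus $\Pi$ is the posterior mass of the ball around the true signal. Suppose that a procedure succeeds with probability $\beta$ under the prior $\mu$. A sample $X'$ from the posterior has the same joint law with the data as $X$. Hence $\E\Pi=Pr(\rho(X,X')<r/3)\ge2\beta-1$. We shall prove that $\E\Pi\le0.55$, which gives
\begin{equation}\label{eq:beta}
\beta\le0.775.
\end{equation}

First consider the denominator. Let $q=\prod_j\varphi_t(y_j-f_{x_*}(a_j))$. Given $(a_j)$, both $p$ and $q$ are probability densities and $y$ has density $p$, so $Pr(p\le q/10)\le1/10$. Since $\E(y_j-f_{x_*}(a_j))^2\le2L^4t^2$, Markov's inequality shows that $q\ge(c/t)^N$ with probability at least $9/10$. Thus, with probability at least $8/10$,
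\begin{equation}\label{eq:den}
p\ge(c/t)^N.
\end{equation}

Turning to the numerator, note that for $s\le r/3$ the ratio $(\sigma^2+9s^2)/(\sigma^2+t^2)$ is at most $2/5$, and also at most $10\max\{\sigma,s\}^2/t^2$. With $\eps=10^N(2/5)^{m-N}$, \eqref{eq:frost} gives
$$
\mu(B(x_0,s))\le\eps\big(\max\{\sigma,s\}/t\big)^{2N}.
$$
Let $U(x)=\max\{\sigma,\rho(x,x_0)\}$. For every $s>0$, the set $\{x\in B(x_0,r/3):U(x)<s\}$ has mass at most $\eps\min\{1,s/t\}^{2N}$. Integrating against $Ns^{-N-1}ds$,
\begin{equation}\label{eq:energy}
\int_{B(x_0,r/3)}U(x)^{-N}d\mu(x)\le2\eps t^{-N}.
\end{equation}

By \eqref{eq:smallmass} with $z=0$, we have $\|X\|^2\ge r/6$ with probability at least $1-(2/5)^m\ge9/10$. Condition on $X=x_0$ with this property. For $x\in B(x_0,r/3)$, \eqref{eq:dist} gives $d(x,x_0)\le\sqrt2\|x_0\|$, and hence $\rho(x,x_0)\le4\|x_0\|d(x,x_0)$.

The density of $f_x(a)-f_{x_0}(a)$ may be unbounded near $0$. To compensate, introduce the weight
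$$
\omega(a)=\min\{1,\inr{a,x_0}^2/\|x_0\|^2\}.
$$
The density assumption gives $\E\log(1/\omega)\le4L$. So, with probability at least $9/10$,
\begin{equation}\label{eq:weights}
\prod_{j=1}^N\omega(a_j)\ge e^{-40LN}.
\end{equation}
Since $\max_\pm|\inr{a,x\pm x_0}|\ge|\inr{a,x_0}|$, the difference $\phi=f_x(a)-f_{x_0}(a)$ satisfies $\phi^2\ge\omega\|x_0\|^2\min_\pm\inr{a,x\pm x_0}^2$. Using $\omega\le1$,
$$
\omega\,\varphi_{\sqrt2\sigma}(\phi)\le\frac{2\sigma\omega}{\sigma^2+\phi^2}\le\sum_\pm\frac{2\sigma}{\sigma^2+\|x_0\|^2\inr{a,x\pm x_0}^2}.
$$
The right-hand side is at most $4/\sigma$. By the density assumption, its expectation is also at most $4\pi L/(\|x_0\|d(x,x_0))\le16\pi L/\rho(x,x_0)$. Integrating first over the noise, we obtain
$$
\E\Big(p_x\prod_{j=1}^N\omega(a_j)\Big)=\big(\E\,\omega\,\varphi_{\sqrt2\sigma}(\phi)\big)^N\le\big(C_1/U(x)\big)^N.
$$
By \eqref{eq:energy} and Markov's inequality, with probability at least $9/10$,
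\begin{equation}\label{eq:num}
\prod_{j=1}^N\omega(a_j)\int_{B(x_0,r/3)}p_x\,d\mu(x)\le20\,\eps\,(C_1/t)^N.
\end{equation}

With probability at least $1/2$, the bound on $\|X\|$ and \eqref{eq:den}, \eqref{eq:weights}, \eqref{eq:num} all hold. On that event $\Pi\le C_2^N(2/5)^m$, where $C_2$ depends only on $L$. This is at most $1/10$ when $m/N$ is large enough. Hence $\E\Pi\le0.55$.

\vskip0.3cm
\noindent{\bf No noise: $\sigma=0$.} Since $3s\le t$, the bound $\mu(B(x,s))\le(9s^2/t^2)^m$ implies \eqref{eq:frost} for every noise level $\sigma'\in(0,r)$. Thus \eqref{eq:beta} holds at each such level, with the same prior.

Suppose that a procedure succeeds with probability at least $9/10$ under $\mu$ when there is no noise. By the theorems of Lusin and Tietze, some continuous function of the data succeeds with probability at least $0.85$. Success is an open condition, so this function succeeds with probability at least $0.8$ when $\sigma'$ is small. This contradicts \eqref{eq:beta}.
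\endproof

\section{Examples}
\subsection{Sparse vectors}
Let $T$ be the set of vectors in $B_2^n$ with at most $s$ nonzero coordinates, where $1\le s\le n/2$, and put $D=s\log(en/s)$. Under the assumption of Theorem C, for $N\ge Cs$ and every $\sigma\ge0$,
\begin{equation}\label{eq:sparse}
\min\big\{1,\sigma\sqrt{e^{cD/N}-1}\big\}\lesssim\cR_{1/10}(T,\sigma,N)\lesssim\min\big\{1,\sigma\sqrt{e^{CD/N}-1}\big\}.
\end{equation}
For $N\ge D$ this is the familiar rate $\sigma\sqrt{D/N}$, capped at $1$. The range $s\lesssim N\ll D$ is not covered by the bounds of \cite{EM,LM}.

To prove the upper bound, apply \eqref{eq:dist} and a volumetric estimate on each support. This covers $\bar B(x,t)$ by at most $e^{C_1D}(t/\eps)^s$ balls of radius $\eps\le t$. Let $m\ge2s$. If $\sigma=0$, letting $\eps\to0$ shows that every $r$ is admissible. Otherwise, take $\eps^2=2s\sigma^2/m$ and put $u=t^2/\sigma^2$. Then $g(\eps)\le e^{2s}\sigma^{2m}$ and $(t/\eps)^s\le(1+u)^{m/4}$. For $r\ge\eps$ it follows that
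$$
\cH_r(\bar B(x,t))\le e^{(C_1+2)D}(1+u)^{m/4}\sigma^{2m}.
$$
Hence $r=\sigma(e^{CD/m}-1)^{1/2}$ is admissible.

For the lower bound, take $e^{cD}$ unit vectors in $T$ at mutual $d$-distance at least $c_0\le1$. Multiplied by $\sqrt t$, where $t\le1$, they lie in $\bar B(0,t)$ at mutual $\rho$-distance at least $c_0t$. For $r=c_0t/2$ one has $\cH_r(\bar B(0,t))\ge e^{cD}\sigma^{2m}$. This exceeds $g(t)$ whenever $t^2<\sigma^2(e^{cD/m}-1)$, and \eqref{eq:sparse} follows.

\subsection{The unit ball of $\ell_p^n$}
Let $1\le p<2$ and $T=B_p^n$, and allow the constants to depend on $p$. Then $r_k\sim1$ for $k\le\log n$, and
$$
r_k\sim\Big(\frac{\log(en/k)}k\Big)^{1/p-1/2}\qquad\mbox{for }\log n\le k\le cn.
$$
The upper estimate is Sch\"utt's bound on the entropy numbers of $B_p^n$ \cite{Sch}. The lower one follows from a Varshamov--Gilbert family of $s$-sparse vectors with entries $\pm s^{-1/p}$. Since $r_{2k}\sim r_k$ in this range, the two sides of Theorem B are equivalent. Thus, for $C\log n\le N\le cn$ and every $\sigma\ge0$,
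$$
\cR_{1/16}(B_p^n,\sigma,N)\sim\min\Big\{1,\ \min_{\log n\le k\le N}\Big[\Big(\frac{\log(en/k)}k\Big)^{1/p-1/2}+\sigma\sqrt{\frac kN}\Big]\Big\}.
$$
For $p=1$, the estimate on $\ell(B_1^n\cap rB_2^n)$ recalled in \cite[Section 6.2]{LM} gives $\bar r_k\lesssim r_k$ in the same range. By Theorem A, for subgaussian measurements ERM is then a minimax procedure, with no logarithmic loss.

For $1<p<2$ the situation is different. Let $\sigma=0$, $x_0=0$ and $N\le\min\{n/2,n^{2-2/p}\}$, and let $P$ be the orthogonal projection on the span of $a_1,\dots,a_N$. Some $j$ satisfies $\|Pe_j\|^2\le N/n$, and hence $\|Pe_j\|_p\le1$. The vector $x=(e_j-Pe_j)/2$ belongs to $B_p^n$ and has zero empirical risk, but $\rho(x,x_0)\ge1/8$. The minimax rate, on the other hand, is $(N^{-1}\log(en/N))^{1/p-1/2}$. In particular, the diameter of the set of exact solutions is not a lower bound on the minimax rate, and this is why Section 6 relies on priors.

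\subsection{ERM needs four moments}
\begin{Proposition}\label{prop:four}
Let $2\le q<4$, let $a$ be standard gaussian, and take $T=\R^n$, $x_0=0$ and $N=n^2$. For every large $n$ there is a symmetric noise with $\|w\|_{L_q}=1$ such that, with probability at least $1/6$, every empirical minimizer satisfies
$$
\rho(\hat x,x_0)\ge\frac1{128}\,n^{2/q-1/2}\sqrt{\frac nN}.
$$
\end{Proposition}
\proof
Let $\tau=N^{1/q}$. Let $w$ take each of the values $\pm\tau$ with probability $1/2N$, and vanish otherwise. With probability at least $1/2e$ there is an index $i$ with $w_i=\tau$ and $w_j=0$ for all $j\ne i$. Condition on this event and put $\theta=a_i/\|a_i\|$. With probability tending to one, $n/2\le\|a_i\|^2\le2n$ and $\sum_{j\ne i}\inr{a_j,\theta}^4\le4N$.

The excess loss at $x$ is $\sum_j\inr{a_j,x}^4-2\tau\inr{a_i,x}^2$, which is at least $-4\tau n\|x\|^2$. At $x=\sqrt\lambda\,\theta$ it is at most $8n^2\lambda^2-\tau n\lambda$, and this equals $-\tau^2/32$ for $\lambda=\tau/16n$. Hence $\|\hat x\|^2\ge\tau/128n$.
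\endproof

The same computation applies to complex gaussian measurements. Therefore the rate for least squares that is stated in \cite{HLN} for all $q>2$ cannot hold uniformly in the law of the noise when $q<4$. In the setting of the proposition, the procedure of Theorem B has an error of order $\sqrt{n/N}$, since $r_k(\R^n)=0$ for $k\ge Cn$.

\end{document}
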